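\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{equivalence}{Equivalence Theorem}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pn}{P^{2k}(n)}
\newcommand{\stem}{\pi^s_{2k-1}}

\begin{document}

\begin{frontmatter}

\title{A short proof of the homotopy classification of $S^{2k-1}$-fibrations over $S^{2k}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zhu and Pan determined the homotopy types of the total spaces of $S^{2k-1}$-bundles and fibrations over $S^{2k}$ for $2\leq k\leq 6$. We give a short proof of their classification by an argument that is the same for every $k\geq 2$ and for both orientations. Maps between total spaces are obtained by lifting maps to the base, and a homotopy equivalence exists exactly when one equation in $\pi_{4k-1}(S^{2k})$ has a solution. No homotopy group of a Moore space is computed, and no surgery is used.
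\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{sec:intro}

Fix $k\geq 2$ and $n\geq 2$. Write $S=S^{2k-1}$, $D=D^{2k}$ and $S^{2k}=D/S$, and let $[t]$ be a self-map of degree $t$ of a sphere. A map $\varphi:S\times S\to S$ has \emph{type} $(a,b)$ if it has degree $a$ on $S\times *$ and degree $b$ on $*\times S$. Its Hopf construction is denoted by $c(\varphi)\in\pi_{4k-1}(S^{2k})$.

We use the usual clutching description of fibrations over a sphere \cite{Stasheff,Sasao}. An oriented $S^{2k-1}$-fibration over $S^{2k}$ with Euler number $n$ is given by a map $\chi:S\times S\to S$ of type $(n,1)$, and every such map occurs. The pair formed by the total space and the fibre over the base point is homotopy equivalent to $(E_\chi,S)$, where
\[
E_\chi=S\cup_\chi(D\times S),
\]
and the projection corresponds to the map induced by $D\times S\to D\to D/S$. The space $E_\chi$ is simply connected. Its nonzero reduced homology groups are $H_{2k-1}=\Z_n$, generated by the fibre, and $H_{4k-1}=\Z$. Put
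\[
\lambda(\chi)=\Sigma^\infty c(\chi)\in\stem .
\]
Let $h:\stem\to\Z_2$ be the mod $2$ Hopf invariant. By Adams \cite{Adams1}, $h\neq 0$ exactly when $k=2$ or $4$. All the classification results below are special cases of one statement.

\begin{equivalence}
Let $\chi,\chi'$ have type $(n,1)$ and let $\epsilon=\pm1$. There is a homotopy equivalence $E_\chi\to E_{\chi'}$ of degree $\epsilon$ if and only if there are an odd integer $t$ and an element $\gamma\in\stem$ with
\begin{equation}\label{eq:main}
\lambda(\chi')=t\lambda(\chi)+n\gamma,\qquad t^2\equiv\epsilon+n\,h(\gamma)\pmod{2n}.
\end{equation}
The values taken by $\lambda(\chi)$ are exactly the elements $\lambda\in\stem$ with $h(\lambda)\equiv n\pmod 2$.
\end{equivalence}

\noindent\textbf{Orientations.} We orient $E_\chi$ by the product orientation of $D\times S$. For a bundle, this is the orientation given by the base and the fibre. Zhu and Pan \cite{ZP2} orient the total space of a fibration through a preferred cell structure. Lemma~\ref{lem:attach} shows that the two conventions agree up to a sign independent of the fibration.

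\medskip

Let $G_k^n$ count the homotopy types among the spaces $E_\chi$ with Euler number $n$. We write $p^r\|n$ when $p^r$ is the largest power of $p$ dividing $n$, and $(a,b)$ for a greatest common divisor. As in \cite{ZP2}, condition $\bigstar$ on $n$ means that $4\nmid n$ and every odd prime factor of $n$ is congruent to $1$ modulo $4$.

For $k=2,4$, view $S$ as the unit quaternions or octonions, and define $\rho,\sigma:S\to SO(2k)$ by $\rho(x)y=xyx^{-1}$ and $\sigma(x)y=xy$. These two maps form a basis of $\pi_{2k-1}(SO(2k))$. The sphere bundle with characteristic map $m\rho+n\sigma$ has Euler number $n$, and we call its total space $M^{4k-1}_{m,n}$.

The homotopy classification of sphere bundles over spheres goes back to James and Whitehead \cite{JW}. James \cite{James} settled $S^{2k-1}$-bundles over $S^{2k}$ for $k\neq 2,4$, using the image of the characteristic map under $J$, which is $c(\chi)$. Sasao \cite{Sasao} extended the James--Whitehead theory to fibrations, but left the present case open. Crowley and Escher \cite{CE} proved Theorem~\ref{thm:7} below by surgery; see also \cite{Crowley}. Zhu and Pan \cite{ZP2} reproved it by homotopy theory and obtained Theorem~\ref{thm:15}, which disproves a conjecture of Grey \cite{Grey}.

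\begin{theorem}[\cite{CE,ZP2}]\label{thm:7}
Let $n,n'\geq 2$.
\begin{enumerate}
\item[(I)] An orientation preserving homotopy equivalence $M^7_{m,n}\to M^7_{m',n'}$ exists if and only if $n=n'$ and, for some integer $t$, both $t^2\equiv 1$ and $m'\equiv tm$ hold modulo $(n,12)$.
\item[(II)] An orientation reversing one exists if and only if $n=n'$ satisfies $\bigstar$ and, when $n$ is even, $m+m'$ is odd.
\end{enumerate}
\end{theorem}

\begin{theorem}[\cite{ZP2}]\label{thm:15}
Let $n,n'\geq 2$ and $g=(n,120)$.
\begin{enumerate}
\item[(I)] An orientation preserving homotopy equivalence $M^{15}_{m,n}\to M^{15}_{m',n'}$ exists if and only if $n=n'$ and some integer $t$ satisfies the following condition.
\begin{enumerate}
\item[(1)] If $8\nmid n$: $t^2\equiv 1\pmod g$ and $m'\equiv tm\pmod g$.
\item[(2)] If $8\|n$: either $t^2\equiv 1\pmod{2n}$ and $m'\equiv tm\pmod g$, or $t^2\equiv 1+n\pmod{2n}$ and $m'\equiv tm+60\pmod g$.
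\item[(3)] If $16\mid n$: $t^2\equiv 1\pmod n$ and $m'\equiv tm\pmod g$.
\end{enumerate}
\item[(II)] An orientation reversing one exists if and only if $n=n'$ satisfies $\bigstar$, $m'\equiv\pm2m\pmod{(n,5)}$ and, when $n$ is even, $m+m'$ is odd.
\end{enumerate}
\end{theorem}

The resulting count contains that of \cite[Corollary 1.4]{ZP2}.

\begin{corollary}\label{cor:count}
For $k=2$ let $g=(n,12)$ and $2^r\|g$. For $k=4$ let $g=(n,120)$ and $2^r\|(n,240)$. If $n$ does not satisfy $\bigstar$, then
\[
G_k^n=(r+1)\prod_{p\mid g,\ p\text{ an odd prime}}\frac{p+1}{2}.
\]
If $n$ satisfies $\bigstar$, then $g=1,2,5$ or $10$, and $G_k^n=1,1,2$ or $3$ respectively.
\end{corollary}

In the other dimensions we recover \cite[Theorem 1.5]{ZP2} and, in a different form, \cite[Theorem 1.6]{ZP1}.

\begin{theorem}\label{thm:other}
Let $k\neq 2,4$. Then the Euler number $n$ is even, and no homotopy equivalence $E_\chi\to E_{\chi'}$ reverses orientation. For each even $n$, the invariant $\lambda$ identifies the homotopy types of total spaces with the elements of $\stem/n\stem$, taken up to a separate sign on each primary component.
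\end{theorem}

For $k=3,5,6$ the answer in \cite{ZP2} is a list of attaching maps. Let $\Pn=S\cup_{[n]}D$, with inclusions $i:S\to\Pn$ and $j:(\Pn,*)\to(\Pn,S)$. Let $X_{2k}$ generate $\pi_{2k}(\Pn,S)$. Choose $\theta\in\pi_{4k-2}(\Pn)$ such that $j_*\theta$ is the relative Whitehead product $[X_{2k},\iota_{2k-1}]_r$ and $\Sigma^\infty\theta=0$. This is the choice made in \cite[Section 6]{ZP2}, and we shall see that it is possible for even $n$.

\begin{theorem}[\cite{ZP2}]\label{thm:356}
Let $n$ be even. Each homotopy type of total space with Euler number $n$ appears exactly once among the following complexes $\Pn\cup_f e^{4k-1}$, and no other homotopy type appears.
\begin{itemize}
\item For $k=3$: $f=\theta$. Thus $G_3^n=1$.
\item For $k=5$: $f=\theta+i\delta$, where $\delta$ lies in the subgroup of $\pi_{18}(S^9)$ generated by Toda's elements $\nu_9^3$, $\mu_9$ and $\eta_9\varepsilon_{10}$. Thus $G_5^n=8$.
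\item For $k=6$: $f=\theta+i(x_8z_8+x_9z_9+x_7z_7)$, where $z_q$ generates the summand $\Z_q$ of $\pi_{22}(S^{11})\cong\Z_8\oplus\Z_9\oplus\Z_7$ and $x_q$ is an integer with $0\leq x_q\leq (q,n)/2$. Thus
\[
G_6^n=\prod_{q=7,8,9}\bigl(\lfloor (q,n)/2\rfloor+1\bigr).
\]
\end{itemize}
\end{theorem}

The proof in \cite{ZP2} starts from the recognition theorem of \cite{ZP1}. It determines a subgroup of $\pi_{4k-2}(\Pn)$, extensions included, and the action on it of the self-equivalences of $\Pn$. It then locates the attaching maps of the bundles in this group, and for $k\neq2,4$ it invokes a second classification theorem from \cite{ZP1}. None of these steps is needed here. We collapse the fibre and compare Hopf constructions (Lemma~\ref{lem:key}), and we construct the equivalences by the homotopy lifting property. Our only inputs are classical facts about spheres.

The invariant itself is not new. Besides its use in \cite{James}, a version of $c(\chi)$ appears in \cite[Section 3]{ZP1}, together with the change of its Hopf invariant when the projection is altered on the top cell. The coordinates $(n,\lambda)$ on fibre homotopy types are also classical; see \cite[Section 2.2]{RM} for a recent account.

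Section~\ref{sec:Hopf} treats Hopf constructions, and Section~\ref{sec:numbers} records the arithmetic we need. The Equivalence Theorem is proved in Section~\ref{sec:equiv}. Sections~\ref{sec:bundles} and~\ref{sec:fibrations} deduce the other statements from it.

\section{Computation of Hopf constructions}
\label{sec:Hopf}

Put $A=D\times S$, $Y=S\times S$ and $Q=A/Y$, so that $E_\chi/S=Q$ for every $\chi$. Consider the maps
\[
u:S^{2k}\to Q,\qquad w:S^{4k-1}=\partial(D\times D)\to Q,\qquad p:Q\to S^{2k},
\]
where $u$ is induced by $D\times *\subset A$, the map $w$ collapses $S\times D$, and $p$ is induced by the first projection. Then $pu$ is the identity, and $pw$ is null-homotopic because it extends over $D\times D$. The map $(u,w):S^{2k}\vee S^{4k-1}\to Q$ is a homology isomorphism, hence a homotopy equivalence. Therefore
\begin{equation}\label{eq:Q}
\pi_{2k}(Q)=\Z\{u\},\qquad \pi_{4k-1}(Q)=u_*\pi_{4k-1}(S^{2k})\oplus\Z\{w\}.
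\end{equation}

Since $D$ is convex, a map $\varphi:Y\to S$ of type $(a,b)$ extends to a map $A\to D$, uniquely up to homotopy relative to $Y$. Passing to quotients gives $\hat\varphi:Q\to S^{2k}$, and
\begin{equation}\label{eq:hat}
\hat\varphi u=[a],\qquad \hat\varphi w=c(\varphi).
\end{equation}
For the radial extension, the second equation is the usual definition of the Hopf construction, with one cone of $\Sigma S$ collapsed. Clearly $c([t]\varphi)=[t]c(\varphi)$.

Let $H:\pi_{4k-1}(S^{2k})\to\Z$ be the Hopf invariant. We use four classical facts.
\begin{enumerate}
\item[(F1)] $H([t]\beta)=t^2H(\beta)$. With a suitable sign convention, $H(c(\varphi))=ab$ for all $\varphi$ of type $(a,b)$ \cite[Chapter I, \S5]{SE}.
\item[(F2)] $\Sigma^\infty:\pi_{4k-1}(S^{2k})\to\stem$ is onto. Its kernel is generated by $[\iota_{2k},\iota_{2k}]$, which has Hopf invariant $\pm2$ \cite[Chapters XI, XII]{W2}.
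\item[(F3)] The following part of the EHP sequence is exact \cite[Chapter XII]{W2}:
\[
\Z_2\cong\pi_{2k}(S)\xrightarrow{[-,\iota_{2k-1}]}\pi_{4k-2}(S)\xrightarrow{\Sigma}\pi_{4k-1}(S^{2k})\xrightarrow{H}\Z .
\]
\item[(F4)] Let $\mathcal M_b$ be the space of maps $S\to S$ of degree $b$. The evaluation fibration $\mathcal M_b\to S$ gives an exact sequence \cite{W1}
\[
\pi_{2k}(S)\xrightarrow{[-,b\iota_{2k-1}]}\pi_{4k-2}(S)\longrightarrow\pi_{2k-1}(\mathcal M_b).
\]
\end{enumerate}
By definition $h(\Sigma^\infty\beta)=H(\beta)\bmod 2$. So (F2) gives an isomorphism
\begin{equation}\label{eq:coords}
(H,\Sigma^\infty):\pi_{4k-1}(S^{2k})\xrightarrow{\cong}\{(l,\gamma)\in\Z\oplus\stem\mid l\equiv h(\gamma)\bmod 2\}.
\end{equation}
In these coordinates, $\beta\mapsto[t]\beta$ is the map $(l,\gamma)\mapsto(t^2l,t\gamma)$.

For $\delta\in\pi_{4k-2}(S)$, let $\varphi+\delta$ be the composite of the pinch map $Y\to Y\vee S^{4k-2}$ on the top cell with $(\varphi,\delta)$. The next lemma is standard, and we include its proof.

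\begin{lemma}\label{lem:Hopf}
\begin{enumerate}
\item[(i)] $c(\varphi+\delta)=c(\varphi)+\Sigma\delta$, for a suitable orientation of $S^{4k-2}$.
\item[(ii)] If $\varphi,\varphi'$ have the same type $(a,b)$ with $b$ odd, and $c(\varphi)=c(\varphi')$, then $\varphi\simeq\varphi'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Pinching off a half-ball extends the pinch map to $A\to A\vee D^{4k-1}$. Hence $\widehat{\varphi+\delta}$ is the pinch map $Q\to Q\vee S^{4k-1}$ followed by $(\hat\varphi,\Sigma\delta)$. That pinch map sends $w$ to $w+\iota_{4k-1}$.

(ii) We may assume that the maps agree on $S\vee S$, so that $\varphi'\simeq\varphi+\delta$ for some $\delta$. By (i) and (F3), $\delta=[\xi,\iota_{2k-1}]$ with $2\xi=0$. As $b$ is odd, $\delta=[\xi,b\iota_{2k-1}]$. Deform $\varphi(x,y)$ to be independent of $x$ on a hemisphere, and do the pinching over that hemisphere. This shows that the adjoints of $\varphi+\delta$ and $\varphi$ differ in $\pi_{2k-1}(\mathcal M_b)$ by the image of $\pm\delta$. That image is zero by (F4).
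\end{proof}

\section{Two facts from number theory}
\label{sec:numbers}

\begin{lemma}\label{lem:numbers}
\begin{enumerate}
\item[(i)] An odd integer $t$ satisfies $t^2\equiv1\pmod{2n}$ if and only if $t\equiv\pm1\pmod{p^e}$ for each prime power $p^e\|n$. The signs can be prescribed independently.
\item[(ii)] The congruence $t^2\equiv-1\pmod n$ has an odd solution if and only if $n$ satisfies $\bigstar$.
\end{enumerate}
\end{lemma}

\begin{proof}
For odd $t$ we have $(t-1,t+1)=2$. This gives the first claim of (i), and the second is the Chinese remainder theorem. Condition $\bigstar$ is the familiar criterion for $-1$ to be a square modulo $n$. An even solution can occur only for odd $n$, and adding $n$ makes it odd.
\end{proof}

\section{Homotopy equivalences between total spaces}
\label{sec:equiv}

Let $\chi,\chi'$ have type $(n,1)$. A map of pairs $G:(A,Y)\to(E_{\chi'},S)$ has a restriction $\varphi:Y\to S$ and induces a map $\bar G:Q\to E_{\chi'}/S=Q$. By \eqref{eq:Q} there are unique $s,d\in\Z$ and $\beta\in\pi_{4k-1}(S^{2k})$ with
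\begin{equation}\label{eq:matrix}
\bar Gu=su,\qquad \bar Gw=u\beta+dw.
\end{equation}
Here $d$ is the degree of $\bar G$ on $H_{4k-1}(Q)$.

\begin{lemma}\label{lem:key}
The map $\varphi$ has degree $ns$ on $S\times *$, and $c(\varphi)=[n]\beta+d\,c(\chi')$.
\end{lemma}

\begin{proof}
An extension $A\to D$ of $\chi'$ and the inclusion $S\subset D$ together define a map $R:(E_{\chi'},S)\to(D,S)$, which induces $\hat\chi'$ on quotients. Since $RG:A\to D$ extends $\varphi$, we have $\hat\varphi\simeq\hat\chi'\bar G$. Compose with $u$ and with $w$, and apply \eqref{eq:hat}.
\end{proof}

\begin{proof}[Proof of the Equivalence Theorem]
Consider the equation
\begin{equation}\label{eq:star}
[t]\,c(\chi)=[n]\beta+\epsilon\,c(\chi')
\end{equation}
in the unknowns $t\in\Z$ and $\beta\in\pi_{4k-1}(S^{2k})$. Write $\beta=(l,\gamma)$ as in \eqref{eq:coords}. Since $c(\chi)=(n,\lambda(\chi))$ and $c(\chi')=(n,\lambda(\chi'))$, the equation says
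\[
t^2=nl+\epsilon,\qquad t\lambda(\chi)=n\gamma+\epsilon\lambda(\chi').
\]
Eliminating $l$ and replacing $(t,\gamma)$ by $(\epsilon t,-\epsilon\gamma)$ gives \eqref{eq:main}. If \eqref{eq:main} has a solution $(t,\gamma)$ with $t$ even, then $n$ is odd, $h(\lambda(\chi))=1$, and $(t+n,\gamma-\lambda(\chi))$ is another solution. So in either equation we may take $t$ odd. It remains to show that a homotopy equivalence of degree $\epsilon$ exists exactly when \eqref{eq:star} is solvable.

\emph{Necessity.} Let $F:E_\chi\to E_{\chi'}$ have degree $\epsilon$. By cellular approximation we may assume that $F$ maps $S$ to $S$, with degree $t$ say. Let $G$ be the composite of $A\to E_\chi$ with $F$. Then $\varphi=[t]\chi$ and $d=\epsilon$, so Lemma~\ref{lem:key} gives \eqref{eq:star}.

\emph{Sufficiency.} Let $(t,\beta)$ solve \eqref{eq:star}, with $t$ odd. Choose a based map $v:Q\to S^{2k}$ with $vu=[t]$ and $vw=\beta$. The composite $A\to Q\xrightarrow{v}S^{2k}$ sends $Y$ to the base point. Lift it on $*\times S\subset Y$ by a map of degree $t$ into the fibre of the second fibration. As $*\times S$ is a strong deformation retract of $A$, this lift extends over $A$, and the extension necessarily maps $Y$ into the fibre. We obtain
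\[
G:(A,Y)\to(E_{\chi'},S)\quad\text{with}\quad p\bar G\simeq v .
\]
Thus \eqref{eq:matrix} holds with $s=t$, the given $\beta$, and some integer $d$. By Lemma~\ref{lem:key}, the map $\varphi=G|_Y$ has the same type $(nt,t)$ as $[t]\chi$, and
\[
c(\varphi)=[n]\beta+d\,c(\chi')=c([t]\chi)+(d-\epsilon)\,c(\chi').
\]
Both $c(\varphi)$ and $c([t]\chi)$ have Hopf invariant $nt^2$, while $H(c(\chi'))=n\neq0$. Hence $d=\epsilon$, and Lemma~\ref{lem:Hopf}(ii) gives $\varphi\simeq[t]\chi$.

By homotopy extension we may deform $G$, as a map of pairs, until $\varphi=[t]\chi$. Then $G$ on $A$ and $[t]$ on $S$ define a map $F:E_\chi\to E_{\chi'}$ of degree $\epsilon$. On $H_{2k-1}=\Z_n$ it is multiplication by $t$, which is a unit because $t^2\equiv\epsilon\pmod n$. So $F$ is a homotopy equivalence by Whitehead's theorem.

\emph{Values of $\lambda$.} By (F1), $h(\lambda(\chi))\equiv n\pmod 2$. Conversely, suppose that $h(\lambda)\equiv n\pmod 2$. Then $n$ is even or $k=2,4$, so a multiple of the tangent bundle of $S^{2k}$ or of $\sigma$ provides a map $\chi$ of type $(n,1)$. By Lemma~\ref{lem:Hopf}(i) and (F3), $c(\chi+\delta)$ runs through all elements of Hopf invariant $n$, and $(n,\lambda)$ is one of them.
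\end{proof}

\section{Classification of bundles by characteristic maps for $k=2,4$}
\label{sec:bundles}

Let $N=12$ if $k=2$ and $N=120$ if $k=4$, and put $g=(n,N)$. The bundle with characteristic map $\xi:S\to SO(2k)$ has $\chi(x,y)=\xi(x)y$. By the definition of the $J$-homomorphism, $\lambda(\chi)$ is the stable class $J(\xi)$, up to a fixed sign. For $\xi=\sigma$ it is the class of the Hopf map, which generates $\stem\cong\Z_{2N}$ \cite{Adams2,Toda}. With this generator, $h$ is reduction modulo $2$.

\begin{proposition}\label{prop:bundles}
There is a homotopy equivalence $M^{4k-1}_{m,n}\to M^{4k-1}_{m',n}$ of degree $\epsilon$ if and only if some odd integer $t$ satisfies
\begin{equation}\label{eq:bundles}
t^2\equiv\epsilon\pmod n,\qquad m'\equiv tm+\frac{t^2-\epsilon}{2}\pmod g .
\end{equation}
\end{proposition}

\begin{proof}
Let $C\in O(2k)$ be the map $y\mapsto\bar y$. Then $\rho(x)=\sigma(x)\cdot C\sigma(x)C^{-1}$. Since $C\oplus(-1)$ lies in the connected group $SO(2k+1)$, we have $\rho=2\sigma$ in $\pi_{2k-1}(SO)$. Hence $M^{4k-1}_{m,n}$ has
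\begin{equation}\label{eq:lambda}
\lambda=2m+n\in\Z_{2N}.
\end{equation}
So \eqref{eq:main} asks for an odd $t$ and an integer $\gamma$ with
\[
2m'\equiv2tm+(t-1)n+n\gamma\pmod{2N},\qquad n\gamma\equiv t^2-\epsilon\pmod{2n}.
\]
The second congruence can be solved for $\gamma$ exactly when $n\mid t^2-\epsilon$. As $\gamma$ runs through its solutions, $(t-1)n+n\gamma$ runs through $t^2-\epsilon+2n\Z$. The first congruence therefore becomes $2m'\equiv2tm+t^2-\epsilon\pmod{2g}$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:7} and \ref{thm:15}]
Homology forces $n=n'$. We evaluate the term $\kappa=(t^2-\epsilon)/2$ of \eqref{eq:bundles}, which is always divisible by the odd part of $n$.

(I) Let $\epsilon=1$. Then $4\mid\kappa$, since $t$ is odd. Suppose first that $8\nmid g$, so that $g\mid\kappa$. A square root of $1$ modulo $g$ is $\pm1$ modulo each prime power dividing $g$. By Lemma~\ref{lem:numbers}(i), it is the reduction of an odd square root of $1$ modulo $n$. This proves Theorem~\ref{thm:7}(I) and case (1) of Theorem~\ref{thm:15}(I).

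Now let $k=4$ and $8\mid n$. If $t^2\equiv1\pmod{2n}$, then $\kappa\equiv0\pmod n$. If $t^2\equiv1+n\pmod{2n}$, then $\kappa\equiv n/2\pmod n$. Modulo $g$, we have $n/2\equiv60$ when $8\|n$ and $n/2\equiv0$ when $16\mid n$. This gives cases (2) and (3).

(II) Let $\epsilon=-1$. By Lemma~\ref{lem:numbers}(ii), the first congruence of \eqref{eq:bundles} has an odd solution exactly when $n$ satisfies $\bigstar$. In that case $g\mid2$ for $k=2$ and $g\mid10$ for $k=4$. If $2\mid g$, the second congruence modulo $2$ says that $m+m'$ is odd, because $t$ and $\kappa$ are odd. If $5\mid g$, it says $m'\equiv tm$ modulo $5$. Here $t\equiv\pm2\pmod5$, and both signs occur since $t$ may be replaced by $-t$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:count}]
By \eqref{eq:lambda}, the bundles realize all possible values of $\lambda$, and hence all oriented homotopy types. So we count the classes of $m\in\Z_g$ under \eqref{eq:bundles}. For $\epsilon=1$ the Chinese remainder theorem lets us work one prime at a time. The relation is $m'\equiv\pm m$ at each prime, except at the prime $2$ when $k=4$ and $8\|n$. In that case $t\equiv\pm3\pmod8$ adds the relation $m'\equiv\pm3m+4$, and the classes modulo $8$ are $\{0,4\}$, $\{\pm1\}$, $\{\pm2\}$, $\{\pm3\}$. Thus there are always $r+1$ classes at the prime $2$, and $(p+1)/2$ classes at an odd prime $p\mid g$.

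Further identifications occur only under $\bigstar$. By part (II) of the theorems, reversing the orientation exchanges the two parities of $m$ if $2\mid g$, and exchanges the classes $\pm1$ and $\pm2$ modulo $5$ if $5\mid g$. This leaves $1,1,2,3$ classes for $g=1,2,5,10$.
\end{proof}

\section{Classification of fibrations by attaching maps for $k\neq2,4$}
\label{sec:fibrations}

\begin{proof}[Proof of Theorem \ref{thm:other}]
Here $h=0$. So $n$ is even, and every $\lambda\in\stem$ occurs. Condition \eqref{eq:main} becomes
\[
\lambda(\chi')\equiv t\lambda(\chi)\pmod{n\stem},\qquad t^2\equiv\epsilon\pmod{2n}.
\]
Since $4\mid2n$, this forces $\epsilon=1$. By Lemma~\ref{lem:numbers}(i), the admissible $t$ act on the primary components of $\stem/n\stem$ by arbitrary signs.
\end{proof}

It remains to translate this into attaching maps. Normalize each $\chi$ to be $([n],\mathrm{id})$ on $S\vee S$. The product cell structure of $D\times S$ then gives $E_\chi=\Pn\cup_{f_\chi}e^{4k-1}$. Changing the sign of $X_{2k}$ only replaces the attaching maps under consideration by their negatives, so we may fix this sign as convenient.

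\begin{lemma}\label{lem:attach}
Suppose that maps of type $(n,1)$ exist.
\begin{enumerate}
\item[(i)] We have $f_{\chi+\delta}=f_\chi\pm i\delta$, with a fixed sign. For one of the two generators $X_{2k}$, the classes $f_\chi$ are exactly the classes $f$ with $j_*f=[X_{2k},\iota_{2k-1}]_r$.
\item[(ii)] $\Sigma^\infty f_\chi=0$ if and only if $\lambda(\chi)\in n\stem$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The top cell is $D\times D^{2k-1}$. On $D\times\partial D^{2k-1}$ the map $f_\chi$ is the projection to $D$ followed by the characteristic map $D\to\Pn$. On $S\times D^{2k-1}$ it is given by $\chi$. The first formula follows.

After a homotopy, assume that $\chi(x,y)=y$ for $x$ in a hemisphere $B$ around the base point. Since $f_\chi$ maps $(S\setminus B)\times D^{2k-1}$ into $S$, the class $j_*f_\chi$ is represented by the restriction of $f_\chi$ to the complementary disc $(D\times\partial D^{2k-1})\cup(B\times D^{2k-1})$. Up to a fixed sign, this restriction is the map defining $[X_{2k},\iota_{2k-1}]_r$ in \cite{BM}; for bundles, compare \cite[II, (5.1)]{JW}. Every other lift of this product is of the form $f_{\chi+\delta}$, because $\ker j_*=\operatorname{im}i_*$.

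(ii) The map $f_\chi$ is stably trivial exactly when the fundamental class of $E_\chi$ is stably spherical. This means that some class $w+u\gamma$ in $\pi^s_{4k-1}(Q)=\pi^s_{4k-1}(E_\chi,S)$ has zero boundary in $\pi^s_{4k-2}(S)$. By naturality for the map $R:(E_\chi,S)\to(D,S)$ constructed in the proof of Lemma~\ref{lem:key}, this boundary is, up to sign, $\hat\chi_*(w+u\gamma)=\lambda(\chi)+n\gamma$.
\end{proof}

In \cite{ZP2} a total space is oriented by writing it as $\Pn\cup_fe^{4k-1}$ with $j_*f=[X_{2k},\iota_{2k-1}]_r$ and using a fixed orientation of the top cell. Part (i) is therefore the comparison of orientations promised in Section~\ref{sec:intro}.

\begin{proof}[Proof of Theorem \ref{thm:356}]
The value $\lambda=0$ occurs, so a stably trivial lift $\theta$ exists by Lemma~\ref{lem:attach}. For any such $\theta$, that lemma and Lemma~\ref{lem:Hopf}(i) show that the spaces $E_\chi$ are, up to homotopy, exactly the complexes with attaching map $\theta+i\delta$ for $\delta\in\pi_{4k-2}(S)$. They also show that such a complex has
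\[
\lambda\equiv\pm\Sigma^\infty\delta\pmod{n\stem}.
\]
By \cite{Toda}, we have $\pi_5^s=0$; the group $\pi_9^s\cong\Z_2^3$ has basis $\nu^3,\mu,\eta\varepsilon$; and $\Sigma^\infty:\pi_{22}(S^{11})\to\pi^s_{11}$ is an isomorphism. For $k=3,5,6$, the group $\stem/n\stem$ is therefore
\[
0,\qquad \Z_2^3,\qquad \Z_{(8,n)}\oplus\Z_{(9,n)}\oplus\Z_{(7,n)},
\]
respectively. The listed elements represent each of its orbits under sign changes of the primary components exactly once. The result follows from Theorem~\ref{thm:other}.
\end{proof}

\end{document}
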